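\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{procesi}{Theorem (Procesi \cite{P87})}
\newtheorem*{vaccarino}{Theorem (Vaccarino \cite{V})}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Matrix Covariants and Cayley--Hamilton Algebras by Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vaccarino showed that the covariants of several $n\times n$ matrices form the free Cayley--Hamilton algebra of degree $n$, over the integers and over infinite fields. The known proofs rest on the theorems of Donkin and Zubkov. We give a short proof that uses neither theorem and no representation theory. It comes from a Lagrange interpolation formula with kernel $\det(1+\sum T_s\otimes X_s)$. Interpolation in $X$ gives the generators, and interpolation in $T$ gives the relations.
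\end{abstract}

\maketitle

\section*{Introduction}

The embedding problem asks which algebras over an infinite field occur as subalgebras of $M_n(L)$ with $L$ commutative. In characteristic zero the Cayley--Hamilton identity is enough.

\begin{procesi}
A $\QQ$-algebra with a trace that satisfies $\tr 1=n$ and the $n$-th Cayley--Hamilton identity has a trace preserving embedding in $M_n(L)$ for some commutative ring $L$.
\end{procesi}

The argument has two halves. The free algebra of this kind is identified with the ring of matrix covariants, and the Reynolds operator then carries the embedding over to its quotients. Vaccarino established the first half in every characteristic, with a norm in place of the trace. Let $F_S$ be the free algebra on a set $S$. Let $C_S(n)$ and $D_S(n)$ be the rings of invariants and of covariants of $S$-tuples of $n\times n$ matrices.

\begin{vaccarino}
Over $\ZZ$ or an infinite field:
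\begin{enumerate}
\item the abelianized divided power $\Gamma_n(F_S)^{ab}$ is isomorphic to $C_S(n)$;
\item $D_S(n)$ is the quotient of $\Gamma_n(F_S)^{ab}\otimes F_S$ by the Cayley--Hamilton identity;
\item $D_S(n)$ is the free Cayley--Hamilton algebra of degree $n$ on $S$. Hence every such algebra is a quotient of a ring of covariants.
\end{enumerate}
\end{vaccarino}

These are Theorems 2.2.2, 2.3.2 and 2.4.3 of \cite{V}, where (2) is the main result. As in \cite{Ch,P20}, the identity is understood to hold after extension of scalars. This changes nothing over an infinite field, and over $\ZZ$ it is necessary (Remark \ref{values}).

The proof in \cite{V} compares the limit of the rings $\Gamma_n(F_S)^{ab}$ with the limit of the rings $C_S(n)$. It takes the generators of $C_S(n)$ from Donkin \cite{Do} and the relations from Zubkov \cite{Zu}, and their work depends on the theory of good filtrations. The treatments in \cite[Theorems 18.17 and 20.24]{DP} and \cite{P20} are also based on these two theorems.

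We prove all three statements without them. The main step says that an invariant of $m\times m$ matrices $T_s$, of degree at most $n$ in their last rows, is a linear combination of functions
\[
\Delta(T,X)=\det\Big(1+\sum_s T_s\otimes X_s\Big),\qquad X_s\in M_n .
\]
Gaussian elimination extends the universal norm of $F_S$ to the matrix $1+\sum x_sT_s$, and the result is an invariant of this type. Expanding it gives a left inverse to the map in (1), and a variant gives a left inverse in (2). Surjectivity follows by exchanging $T$ and $X$. Apart from Roby's universal property of $\Gamma_n$, we use only textbook algebra and algebraic geometry.

The main step is a special case of the theorem that semi-invariants of quivers are spanned by determinants, due to Derksen--Weyman \cite{DW}, Domokos--Zubkov \cite{DZ} and, in characteristic zero, Schofield--Van den Bergh \cite{SV}. We do not assume that theorem. The work closest to our proof is that of Derksen, Schofield and Weyman \cite{DSW}; see also Belkale \cite{Be}. They show that the subrepresentations of a general representation give a basis of determinants, using Littlewood--Richardson coefficients and good filtrations to count dimensions. We borrow from them the interpolation nodes and the vanishing \eqref{vanish}. The incidence variety and the determinant $J$ go back to Schofield \cite{S91,S92}. We replace the dimension count by a residue argument in the spirit of Kronecker interpolation and the Euler--Jacobi formula (see \cite[\S2]{So}). This argument, and the use of the spanning property to obtain the \emph{relations}, are the parts that appear to be new. The elimination is Dieudonn\'e's \cite{Di}, the linearization is Higman's \cite{Hi}, and the passage from covariants to invariants by an extra matrix is Procesi's \cite{P76}.

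Section 1 recalls norms and divided powers. Section 2 proves the interpolation formula. Section 3 proves (1) and (2), and Section 4 deduces (3).

\setcounter{section}{-1}
\section{Notation and Conventions}

Algebras are associative and unital. The base ring $\KK$ is $\ZZ$ or an infinite field, and $k$ is an algebraically closed field of any characteristic. We fix $n\ge1$ and a nonempty set $S$, and write:
\begin{itemize}
\item $F_S=\KK\langle x_s\rangle_{s\in S}$, and $F_S^+$ for the ideal generated by the $x_s$;
\item $A_S(n)$ for the polynomial ring in the entries of generic $n\times n$ matrices $\zeta_s$, $s\in S$;
\item $j:F_S\to M_n(A_S(n))$ for the homomorphism $x_s\mapsto\zeta_s$;
\item $C_S(n)\subset A_S(n)$ and $D_S(n)\subset M_n(A_S(n))$ for the invariants and the equivariant maps, under simultaneous conjugation by $GL_n(\KK)$.
\end{itemize}
These algebras are graded by total degree, and a subscript $d$ denotes the component of degree $d$. Matrix units are written $e_{ij}$.

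\section{Norms and Divided Powers}

\subsection{}
A \emph{polynomial law} $M\to M'$ of modules over a commutative ring $C$ is a family of maps $L\otimes_CM\to L\otimes_CM'$, natural in the commutative $C$-algebra $L$. It is determined by its \emph{coefficients}, that is, the coefficients of its values at $\sum t_im_i$ with $t_i$ indeterminates \cite{R63}. A law between algebras is \emph{multiplicative} if these maps preserve products and $1$.

The divided power $\Gamma_n(F_S)$ is the algebra of symmetric tensors in $F_S^{\otimes n}$. Let $P=\Gamma_n(F_S)^{ab}$ be its largest commutative quotient, and let $\nu(f)$ be the class of $f^{\otimes n}$. By Roby's theorem \cite{R80}, every multiplicative law of degree $n$ from $F_S$ to a commutative algebra is $\nu$ followed by a unique algebra homomorphism.

The orbit sums of tensors of words form a basis of $\Gamma_n(F_S)$. So $P$ is spanned by the coefficients of $\nu(\sum t_ww)$, where $w$ runs over words. It is graded, and the degree of the coefficient of $t_{w_1}\cdots t_{w_n}$ is the total length of the $w_i$. Over an infinite field, homogeneity and Zariski density show that
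\begin{equation}\label{span}
P\text{ is spanned by the elements }\nu(1+f),\quad f\in F_S^+ .
\end{equation}

\subsection{}
Write $\nu(t-a)=\sum_{i=0}^n(-1)^i\sigma_i(a)t^{n-i}$. The \emph{Cayley--Hamilton law} from $F_S$ to $P\otimes F_S$ is
\[
\chi(a)=\sum_{i=0}^n(-1)^i\sigma_i(a)\otimes a^{n-i}.
\]
Let $I$ be the ideal generated by its coefficients, and put $Q=(P\otimes F_S)/I$. The algebras $P$ and $Q$ are graded, and their formation commutes with extension of scalars. Their homogeneous components are finitely generated modules when $S$ is finite.

The law $\det\circ j$ and the ordinary Cayley--Hamilton theorem give graded homomorphisms
\[
\pi:P\to C_S(n),\quad \pi(\nu(f))=\det j(f),\qquad\quad
\theta:Q\to D_S(n),\quad \theta(p\otimes f)=\pi(p)j(f).
\]

\begin{remark}\label{values}
In \cite{V} the ideal is written as the one generated by the values $\chi(f)$, $f\in P\otimes F_S^+$, with $\chi$ extended to scalars in $P$. These values lie in $I$. Over an infinite field they generate $I$, because $\chi(f+c)=\chi(f)$ for scalars $c$ and the values of a law span its coefficients.

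Over $\ZZ$ the coefficients must be included. Take $n=3$ and two variables $x,y$. Map $P\otimes F_S$ to $\FF_2[x,y]/(x,y)^4$ by killing the positive degree part of $P$. All the values $\chi(f)$ go into the ideal spanned by $x^3$, $y^3$ and $x^2y+xy^2$. The coefficient of $t_1^2t_2$ in $\chi(t_1x+t_2y)$ vanishes on matrices, but it goes to $x^2y$.
\end{remark}

\section{An Interpolation Formula for Invariants}

\subsection{}
In this section we work over $k$ and fix $m,r\ge1$. For $T\in M_m(k)^r$ and $X\in M_n(k)^r$ put $\Delta(T,X)=\det(1+\sum_{s=1}^rT_s\otimes X_s)$. Note that $\Delta(T,X)=\Delta(X,T)$.

\begin{definition}
A polynomial map $\varphi$ from $M_m(k)^r$ to a finite dimensional vector space $V$ is \emph{$n$-bounded} if it is invariant under simultaneous conjugation and has total degree at most $n$ in the entries of the last rows of $T_1,\dots,T_r$.
\end{definition}

\begin{theorem}\label{interp}
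If $\varphi$ is $n$-bounded, there are finitely many $X^{(i)}\in M_n(k)^r$ and $v_i\in V$ such that
\[
\varphi(T)=\sum_i\Delta(T,X^{(i)})\,v_i\qquad\text{for all }T.
\]
\end{theorem}

We may treat the coordinates of $\varphi$ separately, so assume $V=k$. The proof uses three lemmas. For $m=r=1$ it reduces to Lagrange's formula.

\subsection{}
The first lemma is classical. Its proof is the usual transformation law for residues.

\begin{lemma}\label{euler}
Let $O$ be an integrally closed domain with fraction field $K$. Suppose that $O'=O[y_1,\dots,y_N]/(f_1,\dots,f_N)$ is a domain, contains $O$ and is finite over it. Suppose also that $J=\det(\partial f_i/\partial y_l)$ is nonzero in $O'$. Then the trace of $g/J$ down to $K$ lies in $O$, for every $g\in O[y]$.
\end{lemma}

\begin{proof}
Since $J\neq0$, the field $K[y]/(f)$ is separable over $K$. The trace is therefore the sum of $g/J$ over the zeros of $f$ in $\overline K{}^N$. The minimal polynomial $p_i$ of $y_i$ is separable and has coefficients in $O$. Write $p_i(y_i)=\sum_la_{il}f_l$ with $a_{il}\in O[y]$, and let $a=\det(a_{il})$.

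Consider a point $z$ with $p_i(z_i)=0$ for all $i$. If $f(z)\ne0$, then $a(z)=0$. If $f(z)=0$, differentiation gives $\prod_ip_i'(z_i)=a(z)J(z)$. Hence
\[
\Tr(g/J)=\sum_{p_1(z_1)=\dots=p_N(z_N)=0}\frac{g(z)a(z)}{p_1'(z_1)\cdots p_N'(z_N)}.
\]
Expanding $ga$ in monomials reduces us to sums $\sum_{p(\xi)=0}\xi^e/p'(\xi)$, where $p$ is one of the $p_i$. By Lagrange's formula, such a sum is the coefficient of $t^{\deg p-1}$ in the remainder of $t^e$ modulo $p$. So it lies in $O$.
\end{proof}

\subsection{}
We now pass to homogeneous coordinates. Let $B=(B_0,\dots,B_r)$ be a tuple of $rm\times m$ matrices. Put $B_+=(B_1|\cdots|B_r)$ and $\delta=\det B_+$. When $\delta\ne0$, define $T(B)\in M_m(k)^r$ by
\[
(T_1|\cdots|T_r)=-(B_+^{-1}B_0)^t .
\]
For $X=(X_0,\dots,X_r)\in M_n(k)^{r+1}$, let $J(B,X)$ be the determinant of the linear map
\begin{equation}\label{hom}
M_{n\times m}\oplus M_{n\times rm}\to (M_{n\times m})^{r+1},\qquad (y,y')\mapsto(X_sy-y'B_s)_{0\le s\le r}.
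\end{equation}
We fix its sign so that part (1) of the next lemma holds.

\begin{lemma}\label{homog}
\begin{enumerate}
\item $J(B,X)=\delta^n\det\big(1\otimes X_0+\sum_{s\ge1}T_s(B)\otimes X_s\big)$.
\item $\tilde\varphi(B):=\delta^n\varphi(T(B))$ is a polynomial in $B$.
\item For invertible $g,h$, the substitution $B_s\mapsto gB_sh$ multiplies both $\tilde\varphi$ and $J$ by $\det(g)^n\det(h)^{rn}$. The substitution $X_s\mapsto gX_sh$ multiplies $J$ by $\det(gh)^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The change of variables $(w_1|\cdots|w_r)=y'B_+$ has determinant $\delta^n$. It turns the components of \eqref{hom} into $X_0y+\sum w_sT_s^t$ and $X_sy-w_s$ for $s\ge1$. Eliminating the $w_s$ leaves $y\mapsto X_0y+\sum X_syT_s^t$.

(2) View $T$ as an $m\times rm$ matrix. For a column $u$ and a row $v$, the polynomial $\varphi(T+t\,uv)$ has degree at most $n$ in $t$. Indeed, if $u\ne0$, a conjugation makes $u$ the last basis vector. This is a polynomial identity in $T,u,v$, so it holds over every commutative $k$-algebra.

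Since $\delta$ is irreducible, $O=k[B]_{(\delta)}$ is a discrete valuation ring with uniformizer $\delta$. Over $O$ the Smith form of $B_+$ is $\diag(\delta,1,\dots,1)$. So $T(B)=T^0+\delta^{-1}uv$, with $T^0,u,v$ defined over $O$. Hence $\tilde\varphi\in O\cap k[B][\delta^{-1}]=k[B]$.

(3) The first substitution multiplies $\delta$ by $\det(g)\det(h)^r$ and conjugates $T(B)$ by $h^t$. Both claims now follow from (1) and the invariance of $\varphi$.
\end{proof}

\subsection{}
Let $\HH$ be the affine space of tuples $H=(H_0,\dots,H_r)$ of linear maps $k^{m+n}\to k^{rm+n}$. Let $Z$ be the variety of triples $z=(H,U,W)$, where $U\subset k^{m+n}$ and $W\subset k^{rm+n}$ are subspaces with
\[
\dim U=m,\qquad\dim W=rm,\qquad H_sU\subset W\ \text{ for all }s.
\]
It is a vector bundle over a product of two Grassmannians, so it is irreducible. The projection $q:Z\to\HH$ is proper. After a choice of bases, the $H_s$ induce a tuple $B^z$ of maps $U\to W$, and a tuple $X^z$ of maps between the two $n$-dimensional quotients.

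Let $z=(H,U,W)$ and $z'=(H,U',W')$ be distinct points of one fibre. The natural maps $y:U\to k^{m+n}/U'$ and $y':W\to k^{rm+n}/W'$ are not both zero, and they satisfy $X^{z'}_sy=y'B^z_s$. Thus
\begin{equation}\label{vanish}
J(B^z,X^{z'})=0\qquad\text{if }q(z)=q(z')\text{ and }z\ne z'.
\end{equation}

Consider the chart in which $U$ and $W$ are the column spaces of $\binom1Y$ and $\binom1{Y'}$. Write $H_s=\left(\begin{smallmatrix}\alpha_s&\beta_s\\ \gamma_s&\epsilon_s\end{smallmatrix}\right)$. In this chart $Z$ is given by the equations
\begin{equation}\label{riccati}
f_s:=\gamma_s+\epsilon_sY-Y'\alpha_s-Y'\beta_sY=0\qquad(0\le s\le r),
\end{equation}
and $B^z_s=\alpha_s+\beta_sY$, $X^z_s=\epsilon_s-Y'\beta_s$. Two facts can be read off.
\begin{itemize}
\item The equations solve for the $\gamma_s$. So the chart is an affine space with coordinates $B^z,X^z,\beta,Y,Y'$, and $\dim Z=\dim\HH$.
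\item The differential of $f$ with respect to $(Y,Y')$ is the map \eqref{hom} for $(B^z,X^z)$. So the Jacobian is $\pm J(B^z,X^z)$, and $q$ is \'etale where it is nonzero.
\end{itemize}

The equation $J(B^z,X^z)\det X_0^z=0$ defines a closed subset of $Z$. It is not all of $Z$: take $B_+=1$, $B_0=0$ and $X_0=1$. Let $\Omega\subset\HH$ be the complement of its image. Then $q$ is dominant, $\Omega$ is open and dense, and $q$ is finite \'etale over $\Omega$. For a fixed tuple $B$ and for $H\in\Omega$, put
\[
\Phi_B(H)=\sum_{z\in q^{-1}(H)}\tilde\varphi(B^z)\,\frac{J(B,X^z)}{J(B^z,X^z)} .
\]
By Lemma \ref{homog}(3), the terms do not depend on the chosen bases.

\begin{lemma}\label{const}
$\Phi_B(H)$ does not depend on $H$.
\end{lemma}

\begin{proof}
Multiplying $H$ by a nonzero scalar keeps the subspaces $U,W$ and multiplies $B^z,X^z$ by that scalar. By Lemma \ref{homog}(3) it does not change $\Phi_B$. So it is enough to show that $\Phi_B$ extends to a polynomial on $\HH$.

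Let $\Sigma\subset\HH$ be the closed set over which the fibre is infinite. Its preimage is not all of $Z$, and has dimension at least $\dim\Sigma+1$. Hence $\Sigma$ has codimension at least two. It therefore suffices to extend $\Phi_B$ regularly to a neighbourhood of each $H\notin\Sigma$.

Choose bases of $k^{m+n}$ and $k^{rm+n}$ so that the finitely many points above $H$ lie in the chart \eqref{riccati}. By properness, $H$ has an affine neighbourhood $\Spec O$ whose whole preimage lies in the chart. That preimage is the spectrum of the domain $O'=O[Y,Y']/(f)$. This domain contains $O$, and it is finite over $O$ because a proper affine morphism is finite.

Apply Lemma \ref{euler} to $g=\tilde\varphi(B^z)J(B,X^z)$. It shows that the trace of $g/J(B^z,X^z)$ lies in $O$. Over $\Omega$ the trace is the sum over the fibre, which is $\Phi_B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interp}]
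Fix $H^*\in\Omega$. For $z\in q^{-1}(\Omega)$, Lemma \ref{const} and \eqref{vanish} give
\[
\Phi_{B^z}(H^*)=\Phi_{B^z}(q(z))=\tilde\varphi(B^z).
\]
These tuples $B^z$ are dense, since they are among the coordinates of the chart. Both sides are polynomials in $B^z$, so for every $B$
\[
\tilde\varphi(B)=\sum_{z\in q^{-1}(H^*)}\frac{\tilde\varphi(B^z)}{J(B^z,X^z)}\,J(B,X^z).
\]
Each $X^z_0$ is invertible, so we may choose the bases to make $X_0^z=1$. Now take $B_+=1$ and $B_0=-(T_1|\cdots|T_r)^t$, and apply Lemma \ref{homog}(1).
\end{proof}

\section{Divided Powers, Invariants and Covariants}

\subsection{}
We can now turn to the main theorem.

\begin{theorem}\label{main}
The maps $\pi:P\to C_S(n)$ and $\theta:Q\to D_S(n)$ are isomorphisms of graded algebras. In particular, there is an exact sequence
\[
0\longrightarrow I\longrightarrow\Gamma_n(F_S)^{ab}\otimes F_S\xrightarrow{\ \pi\otimes j\ }D_S(n)\longrightarrow0 .
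\]
\end{theorem}

We first prove two lemmas, in which $\KK=k$ and $S=\{1,\dots,r\}$. Fix $d\ge0$. Let $\bar F,\bar P,\bar Q$ be the quotients of $F_S,P,Q$ by their elements of degree greater than $d$. They are finite dimensional, and an element of $\bar F$ is invertible when its constant term is nonzero. The law $\nu$ induces a multiplicative polynomial map $\bar F\to\bar P$ of degree $n$.

\subsection{}
Call $M\in M_m(\bar F)$ \emph{regular} if its constant term has nonzero principal minors. To \emph{eliminate} the index $i$ is to replace $M$ by the matrix
\[
(M_{hl}-M_{hi}M_{ii}^{-1}M_{il})_{h,l\ne i},
\]
which is again regular. The entry $M_{ii}$ is the \emph{pivot}. Eliminate all the indices in turn, and let $\Det M\in\bar P$ be the product of the values of $\nu$ on the pivots.

\begin{lemma}\label{det}
$\Det M$ does not depend on the order of elimination. If $M$ has constant term $1$, then $\Det(gMg^{-1})=\Det M$ for all $g\in GL_m(k)$.
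\end{lemma}

\begin{proof}
We have $\nu(1-uv)=\nu(1-vu)$ for $u,v\in\bar F$. This follows by conjugation when $v$ is invertible, and by density in general.

Eliminating two indices in either order leaves the same matrix, namely the Schur complement of their block $\left(\begin{smallmatrix}a&b\\c&a'\end{smallmatrix}\right)$. The two orders contribute
\[
\nu(a)\nu(a')\,\nu(1-a'^{-1}c\,a^{-1}b)\qquad\text{and}\qquad\nu(a)\nu(a')\,\nu(1-a^{-1}b\,a'^{-1}c).
\]
These are equal. Adjacent exchanges connect any two orders, so the first claim follows.

Adding a scalar multiple of row $i$ to another row changes neither the pivot $M_{ii}$ nor the result of eliminating $i$. The same holds for columns. Let $g=1+\lambda e_{hi}$ with $h\ne i$. The matrices $M$, $gM$ and $gMg^{-1}$ are regular, so they have the same $\Det$. Such $g$, together with the scalars, generate $GL_m(k)$.
\end{proof}

\subsection{}
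For $T\in M_m(k)^r$ and $T'\in M_m(k)$, put $M_T=1+\sum_sx_sT_s$ and
\[
E(T)=\Det M_T\in\bar P,\qquad E'(T,T')=\Det(M_T)\,\tr(T'M_T^{-1})\in\bar Q .
\]
All the inverses involved are finite geometric series, so these are polynomial maps. Their components $E_d$ and $E'_d$ are homogeneous of degree $d$ in $T$, and $E'_d$ is linear in $T'$.

Write $\Delta_d(T,X)$ for the part of $\Delta(T,X)$ of degree $d$ in $T$. Write $\Delta_{d,1}$ for the part of $\Delta((T,T'),(X,X'))$ of bidegree $(d,1)$ in $(T,T')$. Taking these degrees in $X$ and $X'$ instead gives the same parts.

\begin{lemma}\label{universal}
\begin{enumerate}
\item $E_d$ is $n$-bounded on $M_m(k)^r$, and $E_d'$ is $n$-bounded on $M_m(k)^{r+1}$.
\item For large $m$, the values of $E_d$ span $P_d$ and those of $E'_d$ span $Q_d$.
\item $\pi(E_d(T))(X)=\Delta_d(T,X)$ and $\tr\big(\theta(E'_d(T,T'))(X)\,X'\big)=\Delta_{d,1}$.
\end{enumerate}
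\end{lemma}

\begin{proof}
(1) Invariance follows from Lemma \ref{det}. For the degree, split off the last row and column:
\[
M_T=\begin{pmatrix}M'&b\\c&a_0\end{pmatrix},\qquad a=a_0-cM'^{-1}b .
\]
Then $\Det M_T=\Det(M')\,\nu(a)$, and
\[
M_T^{-1}=\begin{pmatrix}M'^{-1}&0\\0&0\end{pmatrix}+\begin{pmatrix}-M'^{-1}b\\1\end{pmatrix}a^{-1}\begin{pmatrix}-cM'^{-1}&1\end{pmatrix}.
\]
The last rows of the $T_s$ occur only in $c$ and $a$, with degree at most one. This proves the claim for $E$.

In $\bar Q$ the relation $\chi(a)=0$ gives
\[
\nu(a)a^{-1}=\sum_{i=0}^{n-1}(-1)^{n-1-i}\sigma_i(a)a^{n-1-i},
\]
which has degree $n-1$ in $a$. So the entries of $\Det(M_T)M_T^{-1}$ have degree at most $n$ in the last rows of the $T_s$. Those of its last column have degree at most $n-1$. In $E'$ the last row of $T'$ multiplies only that column. This proves the claim for $E'$.

(2) Let $M$ have constant term $1$. Suppose its $(h,l)$ entry contains a term $\lambda x_sw$, with $w$ a nonempty word. Delete this term and add a new index $i$, with $M_{hi}=-\lambda x_s$, $M_{il}=w$, $M_{ii}=1$ and the other new entries zero. Eliminating $i$ restores $M$, so $\Det$ is unchanged. Repeating this step turns any $1\times1$ matrix $1+f$, $f\in F_S^+$, into some $M_T$. Hence $\nu(1+f)$ is a value of $E$.

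For a word $w=x_{s_1}\cdots x_{s_l}$, consider the matrix $1-\sum_ix_{s_i}e_{i,i+1}$ of size $l+1$. Its $\Det$ is $1$, and its inverse has $w$ in position $(1,l+1)$. Take its direct sum with the $M_T$ just found, and take $T'=0\oplus e_{l+1,1}$. This shows that $\nu(1+f)w$ is a value of $E'$.

By \eqref{span}, these values span $\bar P$ and $\bar Q$. Finitely many of them suffice, and padding with zero rows and columns brings them to a common size.

(3) Substitute $\zeta_s$ for $x_s$, and work modulo terms of degree greater than $d$. Then $M_T$ becomes the block matrix $\mathbf M=1+\sum T_s\otimes\zeta_s$. Its determinant is the product of the determinants of its block pivots, which is $\pi(E(T))$. The part of $\det(\mathbf M+T'\otimes X')$ that is linear in $X'$ equals
\[
\det(\mathbf M)\,\tr\big(\mathbf M^{-1}(T'\otimes X')\big)=\tr\big(\theta(E'(T,T'))\,X'\big).\qedhere
\]
\end{proof}

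\subsection{}
We now prove Theorem \ref{main}. The first two steps keep the assumptions $\KK=k$ and $S=\{1,\dots,r\}$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Injectivity.} Take $m$ large, and apply Theorem \ref{interp} to $E_d'$. Keep the terms of bidegree $(d,1)$. By Lemma \ref{universal}(3), there are $X^{(i)}$, $X'^{(i)}$ and $v_i\in Q_d$ such that
\[
u=\sum_i\tr\big(\theta(u)(X^{(i)})\,X'^{(i)}\big)\,v_i
\]
whenever $u$ is a value of $E'_d$. These values span $Q_d$, so the formula holds for all $u\in Q_d$. Hence $\theta$ is injective. In the same way $E_d$ gives a formula $p=\sum_i\pi(p)(X^{(i)})\,v_i$ for all $p\in P_d$, so $\pi$ is injective.

\emph{Surjectivity.} Let $f\in D_S(n)_d$. The invariant $\tr(f(X)X')$ has total degree $d+1$, so it is $(d+1)$-bounded on $M_n(k)^{r+1}$. Apply Theorem \ref{interp} with $(n,d+1)$ in place of $(m,n)$, and keep the terms of bidegree $(d,1)$. By Lemma \ref{universal}(3),
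\[
\tr(f(X)X')=\sum_ic_i\tr\big(\theta(E'_d(T^{(i)},T'^{(i)}))(X)\,X'\big),\qquad c_i\in k .
\]
The trace form is nondegenerate, so $f$ lies in the image of $\theta$. In the same way, an invariant of degree $d$ is a combination of functions $\Delta_d(T^{(i)},\cdot)=\pi(E_d(T^{(i)}))$.

\emph{General $\KK$ and $S$.} All the algebras are direct limits over the finite subsets of $S$, so we may take $S$ finite. Consider $\theta_d:Q_d\to M_n(A_S(n))_d$. It is a map from a finitely generated $\KK$-module to a free one. By the first step, it is injective after tensoring with any field over $\KK$.

It follows that $\theta_d$ is injective with torsion-free cokernel. This is clear when $\KK$ is a field. For $\KK=\ZZ$, the kernel is the torsion subgroup of $Q_d$, which is a direct summand. It vanishes modulo every prime, so it is zero. Injectivity modulo $p$ then excludes $p$-torsion in the cokernel.

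Let $k$ be an algebraic closure of the fraction field of $\KK$. An element of $D_S(n)_d$ is fixed by $1+\lambda e_{hi}$, $h\neq i$, for infinitely many $\lambda$, and hence for all $\lambda\in k$. So it is a covariant over $k$. By the second step, its class in the cokernel vanishes after tensoring with $k$. The cokernel is torsion-free, so this class is zero. The same argument applies to $\pi$.
\end{proof}

\section{Cayley--Hamilton Algebras and Embeddings}

\subsection{}
We use the definition of \cite{Ch,P20}.

\begin{definition}
Let $C$ be a commutative $\KK$-algebra and $R$ a $C$-algebra. Let $N:R\to C$ be a multiplicative $C$-polynomial law of degree $n$. Then $(C,R,N)$ is a \emph{Cayley--Hamilton algebra of degree $n$} if, after any extension of scalars, every element $a$ is a root of $N(t-a)$. A morphism is a compatible pair of homomorphisms $C\to C'$, $R\to R'$ that commutes with the laws.
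\end{definition}

If $u_i\in D_S(n)$, the coefficients of $\det(\sum t_iu_i)$ are invariants. So $(C_S(n),D_S(n),\det)$ is an example.

\begin{theorem}
This example is the free Cayley--Hamilton algebra of degree $n$ on the $\zeta_s$. In particular, every Cayley--Hamilton algebra of degree $n$ is a quotient of some $D_S(n)$.
\end{theorem}

\begin{proof}
Given $(C,R,N)$ and elements $r_s\in R$, define $\rho:F_S\to R$ by $x_s\mapsto r_s$. Roby's theorem gives a unique $\phi:P\to C$ with $N\circ\rho=\phi\circ\nu$. The homomorphism $\phi\otimes\rho:P\otimes F_S\to R$ kills $I$. Theorem \ref{main} identifies $P$ with $C_S(n)$ and $Q$ with $D_S(n)$. We thus obtain $\psi:D_S(n)\to R$ with $\psi(\zeta_s)=r_s$.

Let $u=\sum c_w\,j(w)$, with the $c_w$ in $P$ or in an extension of it. Then $\det u$ is obtained from $\nu(\sum t_ww)$ by putting $t_w=c_w$. Since $N$ is a law over $C$, the value $N(\psi u)$ is obtained from $\phi\,\nu(\sum t_ww)$ by putting $t_w=\phi(c_w)$. So $(\phi,\psi)$ is a morphism.

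It is unique, because the coefficients of $\nu$ generate $P$, and $P$ and the $\zeta_s$ generate $D_S(n)$. If the $r_s$ generate $R$, then $\psi$ is onto.
\end{proof}

\begin{remark}
In \cite{V} the norm is only asked to be a law over $\KK$ with central values. The construction of $\psi$ uses no more than this, with $C$ the centre of $R$. So such an $R$ is still a quotient ring of some $D_S(n)$. That $N$ is a law over its ring of values is used only to show that $\psi$ preserves norms. It cannot be dropped there, since every norm preserving quotient of $D_S(n)$ inherits it.
\end{remark}

\subsection{}
Since $D_S(n)\subset M_n(A_S(n))$, the free Cayley--Hamilton algebras embed in matrices over commutative rings. Procesi's question, reported in \cite{V} and \cite{P20}, asks whether the same holds for all their Cayley--Hamilton quotients in positive characteristic. That question is left open in \cite{V}, and we do not address it here.

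\end{document}
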